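\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}

\title{The Exact Region of Validity of Niven's Formula\\ for the Dunkl--Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Niven's formula expands an external ellipsoidal $h$-harmonic in homogeneous functions. It was known outside a sphere and for nonnegative parameters. We prove it for complex parameters without using integrals. For parameters greater than $-\frac12$ we decide at every point whether it holds, boundary points included. The region of convergence is described by a minimax problem for a rational function. From dimension three on, it is strictly larger than the exterior of the sphere. The results extend to finite reflection groups, and they give the exact region of convergence of the Laplace series of a homogeneous triaxial ellipsoid.
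\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 33C52; 33C50; 35C10

\section{Introduction}

In the articles \cite{V1,V2} Volkmer developed a theory of ellipsoidal and sphero-conal $h$-harmonics. These are functions of $\z=(z_0,\dots,z_k)\in\R^{k+1}$, $k\ge1$, which solve
\begin{equation}\label{1:DL}
(\D_0^2+\dots+\D_k^2)f=0,\qquad
\D_jf(\z):=\frac{\partial f(\z)}{\partial z_j}+\alpha_j\frac{f(\z)-f(\sigma_j\z)}{z_j},
\end{equation}
where $\sigma_j$ changes the sign of $z_j$. They depend on numbers $a_0<\dots<a_k$ and have a degree $m$ and a parity $\p\in\{0,1\}^{k+1}$. We put
\[
\mu:=\alpha_0+\dots+\alpha_k+\frac{k-1}2,\qquad \nu:=\mu+m .
\]
The main result of \cite[Section 6]{V2} connects an external ellipsoidal $h$-harmonic $\F$ with the corresponding external sphero-conal $h$-harmonic $\G$:
\begin{equation}\label{1:Niven}
\F(\z)=\sum_{r=0}^\infty T_r(\z),\qquad
T_r:=\frac{(-1)^r}{4^r\,r!\,(\nu+1)_r}\big(a_0\D_0^2+\dots+a_k\D_k^2\big)^r\G .
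\end{equation}
For the Laplacian in $\R^3$ the formula goes back to Niven \cite{N}; see also \cite{Hob}. Volkmer proves it under the assumptions
\begin{equation}\label{1:old}
\alpha_j\ge0,\qquad \mu>0,\qquad \|\z\|^2>a_k-a_0 ,
\end{equation}
by means of an integral representation of $\F$. He expects an extension to $\alpha_j>-\frac12$, and he asks for a proof that avoids integrals. We know of no later improvement of \eqref{1:old}.

In the present paper we find the exact range of \eqref{1:Niven}. For $\z\ne\0$ let
\begin{equation}\label{1:rho}
R(t)=R(t;\z):=\sum_{j=0}^k\frac{z_j^2}{t-a_j},\qquad
\rho(\z):=\inf_\Gamma\,\max_{t\in\Gamma}|R(t;\z)| ,
\end{equation}
where $\Gamma$ runs through all paths on the Riemann sphere $\hat\C$ from $\infty$ to the segment $[a_0,a_k]$. Terms with $z_j=0$ are omitted from $R$. We show that \eqref{1:Niven} holds when $\rho(\z)>1$, for all complex $\alpha_j$ for which its denominators are nonzero. If $\alpha_j>-\frac12$ for all $j$ then, apart from trivial cases,
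\[
\limsup_{r\to\infty}|T_r(\z)|^{1/r}=\frac1{\rho(\z)},
\]
and we also settle the case $\rho(\z)=1$. Thus the region of convergence depends neither on the $\alpha_j$ nor on the harmonic. It contains the exterior of the ellipsoid
\begin{equation}\label{1:ell}
\sum_{j=0}^k\frac{z_j^2}{d_j}=1,\qquad d_j:=\max(a_j-a_0,\,a_k-a_j).
\end{equation}
This ellipsoid lies inside the sphere of \eqref{1:old} and touches it only in the $(z_0,z_k)$-plane.

Section~\ref{E} defines the harmonics for complex parameters and derives a differential equation which takes the place of the integral representation. The function $\rho$ is studied in Section~\ref{R}. Section~\ref{N} contains the main result, Theorem~\ref{N:t1}, and shows that a summation method recovers $\F$ where the series diverges. In Section~\ref{Y} we replace $\G$ by an arbitrary external spherical $h$-harmonic, and in Section~\ref{W} we replace the sign changes by a finite reflection group. Section~\ref{P} gives examples.

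The idea of deriving formulas of Niven's type from the operators that characterize separation of variables is due to Kalnins and Miller \cite{KM}. The convergence of expansions of Newtonian potentials along rays is investigated in \cite{CCOB,CCDDO}. For bodies of revolution it is known to be governed by those zeros of a discriminant which lie on the first Riemann sheet; see \cite{CDO} and the references there. In our problem the minimax \eqref{1:rho} selects that sheet. The inverse function of $R$, which is our main tool, is familiar from Voiculescu's $R$-transform \cite[Theorem 4.12]{Sp} and from the perturbation theory of eigenvalues \cite[Chapter II]{Ka}.

\section{External ellipsoidal harmonics}\label{E}

Let $\alpha_0,\dots,\alpha_k\in\C$, and set
\[
\gamma_j:=\alpha_j+p_j+\tfrac12,\qquad \gamma:=\sum_{j=0}^k\gamma_j,\qquad P(t):=\prod_{j=0}^k(t-a_j).
\]
We start from the equation
\begin{equation}\label{E:ode}
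\Lambda v:=P(t)\Big(v''+\sum_{j=0}^k\frac{\gamma_j}{t-a_j}v'\Big)=-V(t)v,\qquad V(t)=\sum_{i=0}^{k-1}\lambda_it^i,
\end{equation}
and suppose that it has a polynomial solution $S(t)=\prod_{\ell=1}^n(t-\theta_\ell)$. If $\alpha_j>-\frac12$ for all $j$, we take for $S$ a Stieltjes polynomial. There is exactly one of these for each distribution of the $n$ zeros over the open intervals $(a_{j-1},a_j)$; see \cite[Section 2]{V1} and \cite[Section 6.8]{Sz}. For other parameters any polynomial solution is allowed; their existence is discussed in \cite{Sh}. With $m:=2n+p_0+\dots+p_k$ we have
\[
\nu=2n+\gamma-1,\qquad \lambda_{k-1}=-n(n+\gamma-1).
\]
Throughout the paper we assume that
\begin{equation}\label{E:nu}
\nu\notin\{-1,-2,-3,\dots\}.
\end{equation}
This is needed for \eqref{1:Niven} to make sense, and it is automatic if all $\alpha_j>-\frac12$.

By \eqref{E:nu} there is a unique Frobenius solution $\Sc(t)=t^{n-\nu}(1+O(1/t))$ of \eqref{E:ode} at infinity. Since $\Omega:=\hat\C\setminus[a_0,a_k]$ is simply connected,
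\[
\Sc(t)=(t-a_k)^{n-\nu}\phi(t),
\]
where $\phi$ is holomorphic in $\Omega$ and $\phi(\infty)=1$. Computing the Wronskian, we see that $I:=\Sc/S$ satisfies
\begin{equation}\label{E:W}
I'(t)=-\frac{\nu}{S(t)^2}\prod_{j=0}^k(t-a_j)^{-\gamma_j}.
\end{equation}

The product $N:=PR$ is a polynomial in $t$ and $\z$. We define
\[
B(s)=B(s;\z):=\prod_{\ell=1}^n\big(N(\theta_\ell)-sP(\theta_\ell)\big).
\]
If $t\in\C\cap\Omega$ and $R(t)=s$, then $N-sP$ vanishes at $t$. The quotients $(N(\theta_\ell)-sP(\theta_\ell))/(t-\theta_\ell)$ are then divided differences of $N-sP$, up to sign. Hence
\begin{equation}\label{E:poly}
B(s;\z)/S(t)\ \text{ agrees with a polynomial in $s,t,\z$ on the set where $R(t;\z)=s$.}
\end{equation}
Let $\J_0$ be the focal ellipsoid
\[
z_k=0,\qquad \sum_{j=0}^{k-1}\frac{z_j^2}{a_k-a_j}\le1 .
\]
For $\z\notin\J_0$ the equation $R(t)=1$ has exactly one solution $t_0>a_k$. Writing $\z^\p=z_0^{p_0}\cdots z_k^{p_k}$, we set
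\begin{equation}\label{E:def}
G(\z):=\z^\p B(0),\qquad \G(\z):=\|\z\|^{-2\nu}G(\z),\qquad \F(\z):=\z^\p B(1)\,\frac{\Sc(t_0)}{S(t_0)} .
\end{equation}
By \eqref{E:poly}, $\F$ is analytic outside $\J_0$. In the range \eqref{1:old} these are the functions of \cite{V2}, up to a common nonzero constant factor; compare \cite[Sections 3 and 4]{V1}.

In the positive cone, where all $z_j>0$, the equation $R(t)=1$ has $k$ further solutions $t_i\in(a_{i-1},a_i)$, and $t_0,\dots,t_k$ are the ellipsoidal coordinates. Since $Q(t):=P(t)-N(t)=\prod_{i=0}^k(t-t_i)$, we have there
\begin{equation}\label{E:prod}
\F(\z)=(-1)^{kn}\,\z^\p\,\Sc(t_0)S(t_1)\cdots S(t_k).
\end{equation}

We use the variables $u_j=z_j^2$, the derivatives $\partial_j=\partial/\partial u_j$, and the operators
\[
L_j:=u_j\partial_j^2+\gamma_j\partial_j,\qquad L:=\sum_{j}L_j,\qquad A:=\sum_{j}a_jL_j,\qquad \Theta:=\sum_{j}u_j\partial_j .
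\]
A direct calculation gives
\begin{equation}\label{E:DL}
\D_j^2\big[\z^\p f(u_0,\dots,u_k)\big]=4\,\z^\p L_jf .
\end{equation}

\begin{lemma}\label{E:l1}
Let $f=v_0(t_0)\cdots v_k(t_k)$, where each $v_i$ solves \eqref{E:ode}. Then, in the positive cone,
\begin{equation}\label{E:pde}
Lf=0,\qquad Af+(\Theta-n)(\Theta+n+\gamma-1)f=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $M:=A+\Theta(\Theta+\gamma-1)$ and
\[
H_i:=\sum_j\frac{u_j}{(t_i-a_j)^2}=\frac{Q'(t_i)}{P(t_i)},\qquad J_i:=\sum_j\frac{u_j}{(t_i-a_j)^3}.
\]
Differentiation of $R(t_i)=1$ yields
\[
\partial_jt_i=\frac1{(t_i-a_j)H_i},\qquad
\partial_j^2t_i=-\frac2{(t_i-a_j)^3H_i^2}+\frac{2J_i}{(t_i-a_j)^2H_i^3},
\]
and so $\Theta t_i=1/H_i$ and $\Theta^2t_i=-1/H_i+2J_i/H_i^3$. It follows that
\[
Lt_i=\frac1{H_i}\sum_j\frac{\gamma_j}{t_i-a_j},\qquad
t_iLt_i-At_i=\frac{\gamma-2}{H_i}+\frac{2J_i}{H_i^3}=\Theta(\Theta+\gamma-1)t_i .
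\]
Thus $Mt_i=t_iLt_i$. From $R(t_i)=R(t_l)=1$ we also obtain
\[
\sum_ju_j\,\partial_jt_i\,\partial_jt_l=\frac{\delta_{il}}{H_i},\qquad
\sum_ja_ju_j\,\partial_jt_i\,\partial_jt_l+\Theta t_i\,\Theta t_l=\frac{t_i\delta_{il}}{H_i}.
\]
These are the first and second order coefficients of $L$ and $M$ in ellipsoidal coordinates. If $\Lambda_i$ denotes $\Lambda$ acting on $t_i$, we have shown that
\[
L=\sum_{i=0}^k\frac{\Lambda_i}{Q'(t_i)},\qquad M=\sum_{i=0}^k\frac{t_i\Lambda_i}{Q'(t_i)}.
\]
Now $\Lambda_if=-V(t_i)f$, and $\sum_it_i^d/Q'(t_i)$ equals $0$ for $0\le d<k$ and $1$ for $d=k$. Therefore $Lf=0$ and $Mf=-\lambda_{k-1}f=n(n+\gamma-1)f$, which is \eqref{E:pde}.
\end{proof}

In particular, $\F$ solves \eqref{1:DL} for all parameters satisfying \eqref{E:nu}.

\section{The convergence function}\label{R}

Let $\z\ne\0$. The function $R$ has a simple zero at $\infty$. It maps the upper half-plane into the lower one and the lower half-plane into the upper one, and $R'<0$ on the real axis away from the poles. Hence its finite zeros lie in $(a_0,a_k)$, and its critical points are not real. It is clear from \eqref{1:rho} that $0<\rho(\z)<\infty$ and $\rho(c\z)=c^2\rho(\z)$ for $c>0$.

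Let $\Omega_b$ be the component of $\{t\in\hat\C:|R(t)|<b\}$ that contains $\infty$. Since $\Omega_b$ is path connected,
\begin{equation}\label{R:char}
\Omega_b\subset\Omega\quad\Longleftrightarrow\quad b\le\rho(\z).
\end{equation}

\begin{lemma}\label{R:l1}
Let $\rho=\rho(\z)$.
\begin{enumerate}
\item[(a)] $R$ maps $\Omega_\rho$ conformally onto the disk $|s|<\rho$. The inverse $K(s)=K(s;\z)$ extends continuously to the closed disk. We have $K(s)>a_k$ for $0<s<\rho$ and $K(s)<a_0$ for $-\rho<s<0$.
\item[(b)] Call a point $s_*$ with $|s_*|=\rho$ a \emph{critical obstacle} if $R'(K(s_*))=0$, and an \emph{endpoint obstacle} if $K(s_*)\in\{a_0,a_k\}$. The number of obstacles is finite and positive. Across every other point of the circle, $K$ continues holomorphically with values in $\Omega$. An endpoint obstacle occurs precisely when
\[
s_*=R(a_k)=\rho,\quad z_k=0,\qquad\text{or}\qquad s_*=R(a_0)=-\rho,\quad z_0=0 .
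\]
\item[(c)] The function $\rho$ is continuous on $\R^{k+1}\setminus\{\0\}$, and $1/(K(s;\z)-a_k)$ is jointly analytic in $(s,\z)$ on the set $|s|<\rho(\z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $R$ from $\Omega_\rho$ to the disk is proper. By \eqref{R:char} its only zero is the simple zero at $\infty$, so it has degree one. The inverse is a branch of an algebraic function and therefore extends continuously to the closed disk. By symmetry $K$ is real for real $s\neq 0$. The inequalities follow because $K(s)\sim\|\z\|^2/s$ as $s\to0$ and $K$ omits $[a_0,a_k]$.

(b) If $K(s_*)\in[a_0,a_k]$, then $s_*=R(K(s_*))$ is real. By (a), either $s_*=\rho$ and $K(s_*)=a_k$, or $s_*=-\rho$ and $K(s_*)=a_0$. The corresponding coordinate of $\z$ vanishes because $R(K(s_*))$ is finite. The converse holds because $R$ is monotone on each side of the segment. If $s_*$ is not an obstacle, then $K(s_*)\in\Omega$, and the local inverse of $R$ continues $K$. Finiteness is clear.

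Suppose that there is no obstacle. Then $K$ extends to a disk $|s|<b$ with $b>\rho$, with values in $\Omega$ and with $R(K(s))=s$. The image of this disk is connected, and it is both open and closed in $\{|R|<b\}$. So it equals $\Omega_b$, contrary to \eqref{R:char}.

(c) Fix $\z^0$ and $0<b'<b<\rho(\z^0)$. The Jordan curve $C=\{K(s;\z^0):|s|=b\}$ separates $\infty$ from $[a_0,a_k]$. For $\z$ near $\z^0$ we have $|R(t;\z)-R(t;\z^0)|<b-b'$ on $C$. Hence $|R(t;\z)|>b'$ on $C$, so $\rho(\z)>b'$, and $K(s;\z)$ lies outside $C$ for $|s|<b'$. By Rouch\'e's theorem it is the only solution of $R(t;\z)=s$ outside $C$, and it is simple. The implicit function theorem gives analyticity.

Finally, if $b>\rho(\z^0)$, then $\Omega_b$ contains a path from $\infty$ to the segment that avoids every $a_j$. The same path shows that $\rho(\z)<b$ for $\z$ near $\z^0$.
\end{proof}

\begin{theorem}\label{R:t1}
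With $d_j$ from \eqref{1:ell},
\begin{equation}\label{R:bounds}
\frac{\|\z\|^2}{a_k-a_0}\le\sum_{j=0}^k\frac{z_j^2}{d_j}\le\rho(\z)\le\frac{4\|\z\|^2}{a_k-a_0}.
\end{equation}
The first inequality is strict unless $z_j=0$ for $0<j<k$. The second is an equality on every coordinate axis and in the $(z_0,z_k)$-plane.
\end{theorem}

\begin{proof}
The claims about the first inequality are obvious. Let $c$ be the midpoint of $[a_0,a_k]$ and $\delta$ half its length, so that $d_j=\delta+|a_j-c|$. We have $\operatorname{Re}\frac1{1-w}\ge\frac1{1+|w|}$ for $|w|\le1$, $w\ne1$. Hence, on the circle $|t-c|=\delta$ and away from the poles,
\[
\delta|R(t)|\ge\operatorname{Re}\big((t-c)R(t)\big)=\sum_jz_j^2\operatorname{Re}\Big(1-\frac{a_j-c}{t-c}\Big)^{-1}\ge\delta\sum_j\frac{z_j^2}{d_j}.
\]
Every path in \eqref{1:rho} meets this circle, which proves the second inequality.

Let $\psi$ map $\Omega$ conformally onto the unit disk with $\psi(t)\sim(a_k-a_0)/(4t)$ at infinity. Schwarz's lemma applied to $\psi\circ K$ gives the third inequality.

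On the $j$th axis $\Omega_b=\{|t-a_j|>z_j^2/b\}$, so $\rho=z_j^2/d_j$. If exactly two coordinates $z_i,z_j$, $i<j$, are nonzero, then $R(t)=s$ is a quadratic equation. Its discriminant shows that the two critical values of $R$ are complex conjugate and have modulus
\begin{equation}\label{R:two}
\|\z\|^2/(a_j-a_i).
\end{equation}
For $i=0$, $j=k$ there is no endpoint obstacle, so this number is $\rho$.
\end{proof}

The constant $4$ cannot be lowered independently of $k$. To see this, take $a_0=-2$, $a_k=2$, and let the measure with masses $z_j^2$ at $a_j$ tend to the semicircle law as $k\to\infty$. Then $R(s+1/s)\to s$ uniformly on each circle $|s|=b<1$, and so $\liminf\rho\ge1$.

\section{Niven's formula for external ellipsoidal $h$-harmonics}\label{N}

We first find a generating function for the terms $T_r$. For $0<s<\rho(\z)$ put
\begin{equation}\label{N:g}
g(s;\z):=s^{-\nu}B(s)\,I(K(s))=\big(s(K(s)-a_k)\big)^{n-\nu}\,\phi(K(s))\,\frac{B(s)}{s^nS(K(s))}.
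\end{equation}

\begin{lemma}\label{N:l1}
The function $g$ extends to a jointly analytic function on the set $|s|<\rho(\z)$, and there
\begin{equation}\label{N:gen}
\z^\p g(s;\z)=\sum_{r=0}^\infty T_r(\z)s^r .
\end{equation}
\end{lemma}

\begin{proof}
We use the second expression in \eqref{N:g} and Lemma~\ref{R:l1}(c). The function
\[
s(K-a_k)=\sum_jz_j^2\,\frac{K-a_k}{K-a_j}
\]
is analytic, equals $\|\z\|^2$ at $s=0$, and has no zeros. So its powers are analytic. The factor $\phi(K)$ is analytic because $K$ takes values in $\Omega$. The last factor is analytic for $s\ne0$ by \eqref{E:poly}. It is analytic near $s=0$ because $s^nS(K)$ is analytic and equals $\|\z\|^{2n}$ there.

Write $g=\sum_rg_r(\z)s^r$. The $g_r$ are analytic for $\z\neq\0$ and even in each variable, and $\z^\p g_0=\G$. From $K(s;c\z)=K(s/c^2;\z)$ we obtain
\[
g(s;c\z)=c^{2(n-\nu)}g(s/c^2;\z),\qquad c>0,
\]
so $g_r$ is homogeneous of degree $n-\nu-r$ in $u_0,\dots,u_k$.

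Let $\z$ lie in the positive cone with $\rho(\z)>1$. Then $K(1)=t_0$, and by \eqref{E:prod} the function $g(1;\z)=\sum_rg_r(\z)$ satisfies \eqref{E:pde}. Joint analyticity allows us to differentiate term by term. Since $\nu=2n+\gamma-1$, we have
\[
(\Theta-n)(\Theta+n+\gamma-1)g_r=r(r+\nu)g_r ,
\]
while $A$ lowers the degree by one. Replacing $\z$ by $c\z$, $c\ge1$, and comparing powers of $c$, we find
\[
r(r+\nu)g_r=-Ag_{r-1},\qquad r\ge1 .
\]
By \eqref{E:nu} and \eqref{E:DL} this gives $\z^\p g_r=T_r$ on an open set. Both sides are analytic for $\z\ne\0$, so they agree everywhere.
\end{proof}

If $\z^\p=0$, all terms of \eqref{1:Niven} vanish. If $\nu=0$, then $\G$ is a polynomial and the series terminates. When we discuss divergence we exclude these trivial cases and assume
\begin{equation}\label{N:hyp}
\z\ne\0,\quad \z^\p\ne0,\quad \nu\ne0,\quad\text{and either all $\alpha_j>-\tfrac12$ or all $z_j\ne0$.}
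\end{equation}
Then $B$ is not the zero polynomial. Indeed, $N(\theta_\ell)=P(\theta_\ell)=0$ would require $\theta_\ell=a_j$ and $z_j=0$ for some $j$.

\begin{lemma}\label{N:l2}
Assume \eqref{N:hyp}. The singular points of $g(\cdot\,;\z)$ on $|s|=\rho(\z)$ are exactly the obstacles. Let $s_*$ be an obstacle and $\epsilon:=1-s/s_*$.
\begin{enumerate}
\item[(a)] If $s_*$ is critical, then near $s_*$ the function $g$ is a convergent power series in $\epsilon^{1/q}$ for an integer $q\ge2$.
\item[(b)] Let $K(s_*)=a_j$, $j\in\{0,k\}$. Let $\omega$ be the order of vanishing of $B$ at $s_*$, and put $\beta:=\omega+1-\gamma_j$. Then
\[
g=\begin{cases}
f_0(\epsilon)+\epsilon^\beta f_1(\epsilon)&\text{if $\gamma_j$ is not an integer},\\
\epsilon^\beta f_0(\epsilon)+\epsilon^\omega f_1(\epsilon)\log\epsilon&\text{if $\gamma_j$ is an integer},
\end{cases}
\]
where $f_0,f_1$ are holomorphic at $0$ and $f_1(0)\ne0$. If $\gamma_j\in\{2,3,\dots\}$, then also $f_0(0)\ne0$.
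\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{R:l1}(b) and \eqref{E:poly}, formula \eqref{N:g} continues $g$ across each point that is not an obstacle.

(a) Let $q\ge2$ be the order of the zero of $R-s_*$ at $t_*=K(s_*)$. Then $K$ is a locally biholomorphic function of $\zeta=\epsilon^{1/q}$. As $t_*$ is not real, \eqref{N:g} and \eqref{E:poly} show that $g$ is holomorphic in $\zeta$.

Since $\nu\ne0$, $I$ is the quotient of two linearly independent solutions of \eqref{E:ode}. So it is injective near the ordinary point $t_*$, even if $S(t_*)=0$. Thus $I(K)$ is injective as a function of $\zeta$. If $g$ were holomorphic at $s_*$, then $I(K)=s^\nu g/B$ would be a meromorphic function of $\zeta^q$. This is a contradiction.

(b) Here $z_j=0$, so \eqref{N:hyp} implies that all $\gamma_i>0$ and all $\theta_\ell\in(a_0,a_k)$. For real $t$ near $a_j$ and outside the segment put $\tau=|t-a_j|$. By \eqref{E:W}, $dI/d\tau$ is a nonzero constant multiple of $\tau^{-\gamma_j}\chi(\tau)$, where
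\[
\chi(\tau)=\prod_{\ell=1}^n\big(\tau+|\theta_\ell-a_j|\big)^{-2}\prod_{i\ne j}\big(\tau+|a_i-a_j|\big)^{-\gamma_i}.
\]
Every factor of $\chi$ has Taylor coefficients of strictly alternating signs at $\tau=0$, and there is at least one factor. So no Taylor coefficient of $\chi$ vanishes. In particular, $I$ contains a logarithmic term whenever $\gamma_j$ is an integer. Since $R'(a_j)\ne0$, the substitution $t=K(s)$ turns $\tau$ into $\epsilon$ times a nonvanishing holomorphic function. We integrate term by term and multiply by $s^{-\nu}B(s)$ to obtain the stated forms. Both are singular at $\epsilon=0$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{N:t1}
Let the complex parameters $\alpha_0,\dots,\alpha_k$ satisfy \eqref{E:nu}.
\begin{enumerate}
\item[(a)] Niven's formula \eqref{1:Niven} holds on the open set $\rho(\z)>1$. The convergence is absolute and locally uniform.
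\item[(b)] If \eqref{N:hyp} holds, then
\[
\limsup_{r\to\infty}|T_r(\z)|^{1/r}=\frac1{\rho(\z)} .
\]
In particular, the series diverges if $\rho(\z)<1$.
\item[(c)] Suppose that \eqref{N:hyp} holds, $\z\notin\J_0$ and $\rho(\z)=1$. Then \eqref{1:Niven} holds with absolute convergence unless
\begin{equation}\label{N:exc}
z_0=0,\qquad \sum_{j=1}^k\frac{z_j^2}{a_j-a_0}=1 .
\end{equation}
In the case \eqref{N:exc}, let $\omega$ be the number of zeros $\theta_\ell$ of $S$ with $R(\theta_\ell)=-1$. Then \eqref{1:Niven} holds if $\alpha_0<\omega+\frac32$, and the series diverges if $\alpha_0\ge\omega+\frac32$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) If $\rho(\z)>1$, then $K(1)>a_k$. So $\z\notin\J_0$, $K(1)=t_0$ and $\F(\z)=\z^\p g(1;\z)$. We set $s=1$ in \eqref{N:gen}. Local uniformity follows from Cauchy's inequalities and the joint continuity of $g$.

(b) By Lemmas~\ref{R:l1}(b) and~\ref{N:l2}, the series \eqref{N:gen} has radius of convergence $\rho(\z)$.

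(c) Since $\z\notin\J_0$, we have $K(1)=t_0>a_k$, and $\z^\p g(s;\z)\to\F(\z)$ as $s\uparrow1$. By Abel's theorem, \eqref{1:Niven} holds as soon as the series converges. The only possible endpoint obstacle is $s_*=-1$, and it is present exactly in the case \eqref{N:exc}.

The function $g$ continues to a larger disk slit radially at the obstacles. By Darboux's method, in the form \cite[Theorem VI.5]{FS}, the asymptotic expansion of $g_r$ is the sum of the contributions of the terms of the local expansions in Lemma~\ref{N:l2}. A term $\epsilon^\beta$ with $\beta\notin\N_0$ contributes $s_*^{-r}r^{-\beta-1}(c+O(1/r))$ with $c\ne0$. A term $\epsilon^\omega\log\epsilon$ contributes the same with $\omega$ in place of $\beta$. Nonnegative integer powers contribute nothing.

The critical obstacles therefore contribute $O(r^{-1-\delta})$ for some $\delta>0$. This proves absolute convergence if \eqref{N:exc} fails.

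In the case \eqref{N:exc} we have $p_0=0$, because $\z^\p\ne0$. Moreover $B(s)=\prod_\ell P(\theta_\ell)(R(\theta_\ell)-s)$ vanishes to order $\omega$ at $-1$. Hence $\beta=\omega+\frac12-\alpha_0$, and
\[
g_r=(-1)^rr^{-\beta'-1}\big(c+O(1/r)\big)+O(r^{-1-\delta}),\qquad c\ne0 .
\]
Here $\beta'=\omega$ if $\gamma_0$ is an integer and $\beta\ge0$, and $\beta'=\beta$ otherwise. If $\beta>-1$, then $\beta'>-1$, and $\sum g_r$ is the sum of a convergent alternating series and an absolutely convergent one. If $\beta\le-1$, then $g_r$ does not tend to zero.
\end{proof}

The proof of part (a) involves no integral representation, so it answers the question at the end of \cite{V2}. For $\alpha_j>-\frac12$ the theorem decides the validity of \eqref{1:Niven} at every point where $\F$ is defined. The statement is simplest in the following range, which includes the Laplacian.

\begin{corollary}\label{N:c1}
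Let all $\alpha_j>-\frac12$, $\alpha_0<\frac32$ and $\nu\ne0$. Let $\z\notin\J_0$ and $\z^\p\ne0$. Then \eqref{1:Niven} holds if and only if $\rho(\z)\ge1$.
\end{corollary}

Combining Theorem~\ref{N:t1} with Theorem~\ref{R:t1} and the continuity of $\rho$, we obtain an explicit condition.

\begin{corollary}\label{N:c2}
Under the sole assumption \eqref{E:nu}, formula \eqref{1:Niven} holds outside the ellipsoid \eqref{1:ell}. If $\nu\ne0$, none of the semi-axes of this ellipsoid can be shortened.
\end{corollary}

Although the series may diverge at points outside $\J_0$, it can be summed at all of them.

\begin{corollary}\label{N:c3}
Under the assumption \eqref{E:nu}, for every $\z\notin\J_0$,
\[
\F(\z)=\lim_{\delta\downarrow0}\sum_{r=0}^\infty\frac{T_r(\z)}{\Gamma(1+\delta r)} .
\]
\end{corollary}

\begin{proof}
For $0<s\le1$ the equation $R(t)=s$ has a simple solution $t>a_k$. So \eqref{N:g} continues $g$ analytically along $[0,1]$, and $\z^\p g(1;\z)=\F(\z)$. By Mittag-Leffler's theorem \cite[Sections 4.11 and 8.10]{Ha}, the factors $1/\Gamma(1+\delta r)$ sum a power series to its analytic continuation at each point that can be reached along a segment from the origin.
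\end{proof}

\section{Niven's series for arbitrary spherical $h$-harmonics}\label{Y}

One might hope to enlarge the region of convergence by combining several harmonics. We show that this gains at most a null set. In this section $k\ge2$, all $\alpha_j>-\frac12$, and $\mu>0$. An index $\iota$ stands for a parity vector together with a Stieltjes polynomial. We omit it from $m$, $n$, $\p$.

\begin{theorem}\label{Y:t1}
Let $\Hc=\sum_\iota c_\iota\F_\iota$ be a finite nonempty sum with all $c_\iota\ne0$. Let $\Hc_d:=\sum_{m+2r=d}c_\iota T_{\iota,r}$ be its homogeneous component of degree $-2\mu-d$. Then $\Hc(\z)=\sum_d\Hc_d(\z)$ for $\rho(\z)>1$, and
\[
\limsup_{d\to\infty}|\Hc_d(\z)|^{1/d}=\rho(\z)^{-1/2}\qquad\text{for almost every $\z$.}
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{N:l1}, the series
\[
\Phi(\eta):=\sum_d\Hc_d(\z)\eta^d=\sum_\iota c_\iota\z^\p\eta^mg_\iota(\eta^2;\z)
\]
has radius of convergence at least $\sqrt{\rho(\z)}$. This gives the first claim. We must show that the radius is larger only on a null set.

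Reflections merely change signs of the $c_\iota$, so let $\z$ lie in the positive cone. We may also assume that all $G_\iota(\z)\ne0$. The finite zeros $\xi_l\in(a_{l-1},a_l)$ of $R$ are the sphero-conal coordinates of $\z$, and
\[
B_\iota(0)=(-1)^{kn}\|\z\|^{2n}S_\iota(\xi_1)\cdots S_\iota(\xi_k).
\]
In particular, $S_\iota(\xi_l)\ne0$.

We continue $\Sc_\iota$ and $I_\iota$ from $(a_k,\infty)$ to the upper half-plane. For $s=\eta^2$ in the lower half of the disk $|s|<\rho$, with $\operatorname{Re}\eta>0$, we have
\[
\eta^{2\mu}\Phi(\eta)=\sum_\iota c_\iota\z^\p\eta^{-m}B_\iota(s)I_\iota(K(s)).
\]
All obstacles are critical, and by symmetry one of them, $s_*$, lies in the lower half-plane. Suppose that the radius of convergence of $\Phi$ exceeds $\sqrt\rho$. A small circuit around $s_*$ leaves the left-hand side unchanged and replaces $K$ by another solution $\tilde K$ of $R(t)=s$. Hence
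\[
\sum_\iota c_\iota\z^\p\eta^{-m}B_\iota(s)\big(I_\iota(\tilde K(s))-I_\iota(K(s))\big)=0 .
\]
We continue this identity to $s=0$ along a path in the lower half-disk that avoids the critical values of $R$. The solution $\tilde K$ stays in the upper half-plane and remains different from $K$, so it tends to some $\xi_i$. On the other hand, $I_\iota(K(s))\to0$ because $\mu+m>0$. Let $m^*$ be the largest degree that occurs. Multiplying by $\eta^{m^*}$ and passing to the limit, we obtain
\[
W_i(\z):=\sum_{m=m^*}(-1)^{kn}c_\iota\|\z\|^{2n}\z^\p\,\Sc_\iota(\xi_i)\prod_{l\ne i}S_\iota(\xi_l)=0 ,
\]
where $\Sc_\iota(\xi_i)$ is the boundary value from above. Each $W_i$ is real analytic on the positive cone. It remains to show that none of them vanishes identically.

Suppose that $W_i\equiv0$. On the unit sphere, $\z^\p$ is a nonzero constant times $\prod_{l}\prod_j|\xi_l-a_j|^{p_j/2}$. Since $k\ge2$, we can choose $l\ne i$. The functions $\prod_j|\xi_l-a_j|^{p_j/2}$ of $\xi_l$ are linearly independent over the polynomials. So the terms of each parity sum to zero separately.

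For a fixed parity, the product $w_\iota=\Sc_\iota(\xi_i)\prod_{l\ne i}S_\iota(\xi_l)$ satisfies $\Lambda w_\iota=-V_\iota w_\iota$ in each of the $k$ variables. Inverting the Vandermonde matrix of $\xi_1,\dots,\xi_k$, we see that $w_\iota$ is a joint eigenfunction of $k$ differential operators that do not depend on $\iota$. The eigenvalues are the coefficients of $V_\iota$.

Different Stieltjes polynomials have different $V_\iota$. Indeed, the Wronskian of two polynomial solutions of \eqref{E:ode} is a polynomial and a multiple of $\prod_j(t-a_j)^{-\gamma_j}$, so it is zero. Thus the $w_\iota$ are linearly independent, which contradicts $c_\iota\ne0$.
\end{proof}

The $G_\iota$ of degree $m$ form a basis of the space of spherical $h$-harmonics of degree $m$, that is, of the homogeneous polynomial solutions of \eqref{1:DL} of that degree \cite[Section 4]{V1}. This leads to the following corollary.

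\begin{corollary}
Let $Y\ne0$ be a spherical $h$-harmonic of degree $m$. If $\G$ is replaced by $\|\z\|^{-2\nu}Y$, the series in \eqref{1:Niven} converges for $\rho(\z)>1$ and diverges at almost every point with $\rho(\z)<1$.
\end{corollary}

\section{Other reflection groups}\label{W}

Let a finite reflection group act on a Euclidean space $X$, with positive roots $\mathcal R_+$ and a complex multiplicity function $\kappa$; see \cite{DX}. The Dunkl equation makes sense only on invariant sets. We therefore consider confocal ellipsoids $\langle(t-\mathbf A)^{-1}\x,\x\rangle=1$ for a symmetric operator $\mathbf A$ that commutes with the group.

Let $a_0<\dots<a_k$, $k\ge1$, be the distinct eigenvalues of $\mathbf A$. Let $X_j$ be its eigenspaces and $\x_j$ the component of $\x$ in $X_j$. Each root spans the $(-1)$-eigenspace of its reflection, so it lies in some $X_j$. Hence the Dunkl--Laplacian is the sum of the Dunkl--Laplacians $\Delta_j$ of the spaces $X_j$.

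Choose homogeneous polynomials $Y_j$ on $X_j$, of any degrees $p_j$, with $\Delta_jY_j=0$. Put
\[
Y(\x):=\prod_{j=0}^kY_j(\x_j),\qquad u_j:=\|\x_j\|^2,\qquad
\gamma_j:=p_j+\tfrac12\dim X_j+\sum_{v\in\mathcal R_+\cap X_j}\kappa_v .
\]
With these $\gamma_j$ and $\nu=2n+\gamma-1$, define $\F$ and $\G$ by \eqref{E:def}, replacing $\z^\p$ by $Y(\x)$ and $z_j$ by $\|\x_j\|$.

\begin{theorem}\label{W:t1}
Assume \eqref{E:nu}. Then $\F$ is annihilated by the Dunkl--Laplacian, and
\[
\F(\x)=\sum_{r=0}^\infty\frac{(-1)^r}{4^r\,r!\,(\nu+1)_r}\big(a_0\Delta_0+\dots+a_k\Delta_k\big)^r\G(\x)
\]
whenever $\rho(\|\x_0\|,\dots,\|\x_k\|)>1$. Parts (b) and (c) of Theorem~\ref{N:t1} remain true with $Y(\x)$, $\|\x_j\|$ and $\gamma_j-\frac12$ in place of $\z^\p$, $z_j$ and $\alpha_j$.
\end{theorem}

\begin{proof}
The product rule for Dunkl operators with one invariant factor gives
\[
\Delta_j\big[Yf(u_0,\dots,u_k)\big]=4\,Y L_jf .
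\]
By \eqref{E:DL}, both sides of the formula are therefore $Y(\x)$ times the two sides of \eqref{1:Niven} for $\p=\0$, $\alpha_j=\gamma_j-\frac12$ and $z_j=\|\x_j\|$. Apply Lemma~\ref{E:l1} and Theorem~\ref{N:t1}.
\end{proof}

\section{Examples}\label{P}

In the plane, Theorem~\ref{R:t1} gives $\rho(\z)=\|\z\|^2/(a_1-a_0)$. So for $k=1$ the circle in \eqref{1:old} is the true boundary of convergence.

The planar case also shows that the last condition in \eqref{N:hyp} cannot be dropped. Take $n=0$, $\p=\0$ and $\alpha_0=-\frac12$. Then $\Sc(t)=(t-a_1)^{-\nu}$, and on the axis $z_0=0$ we find $g=|z_1|^{-2\nu}$. The series reduces to its first term there.

Now let $k=2$. In the coordinate planes we have
\[
\rho(\z)=\begin{cases}
\displaystyle\frac{z_0^2+z_2^2}{a_2-a_0}&\text{if $z_1=0$},\\[3mm]
\displaystyle\min\Big(\frac{z_0^2+z_1^2}{a_1-a_0},\ \frac{z_0^2}{a_2-a_0}+\frac{z_1^2}{a_2-a_1}\Big)&\text{if $z_2=0$},\\[3mm]
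\displaystyle\min\Big(\frac{z_1^2+z_2^2}{a_2-a_1},\ \frac{z_1^2}{a_1-a_0}+\frac{z_2^2}{a_2-a_0}\Big)&\text{if $z_0=0$}.
\end{cases}
\]
By continuity it suffices to check this when exactly two coordinates are nonzero. By Lemma~\ref{R:l1}(b), $\rho$ then equals $|R(a_0)|$, $|R(a_2)|$ or the number \eqref{R:two}. It exceeds neither of the first two, as paths along the real axis show. It does not exceed the third, because a critical value of a map of degree two has only the critical point as a preimage.

To see what happens off the coordinate planes, take $(a_0,a_1,a_2)=(-1,0,1)$ and $z_0^2=z_2^2>0$. Put $U=\|\z\|^2$ and $v=z_1^2>0$. Then $R(t)=(Ut^2-v)/(t^3-t)$, and the critical values are the roots of
\[
4s^4+(U^2+18Uv-27v^2)s^2+4U^3v=0 .
\]
As a quadratic in $s^2$, this has discriminant $(U-v)(U-9v)^3$. If $9v\ge U$, all four roots have the same modulus, and
\[
\rho=(U^3v)^{1/4}.
\]
In this range the boundary of convergence is the curve $\|\z\|^3|z_1|=1$.

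If $9v<U$, all critical points are purely imaginary. As $y$ decreases from $\infty$, the function $|R(iy)|$ first reaches a local maximum and only then a local minimum. The maximum gives the obstacle, so
\[
\rho^2=\tfrac18\Big(U^2+18Uv-27v^2+\sqrt{(U-v)(U-9v)^3}\Big).
\]
Here $\rho$ is the \emph{larger} of the two critical moduli. Thus the minimax in \eqref{1:rho} cannot be replaced by the least modulus of a critical value.

Finally, consider a homogeneous ellipsoid of unit mass in $\R^3$ with semi-axes $b_0>b_1>b_2$. Put $a_j=-b_j^2$ and $\alpha_j=0$. By the classical formula, its exterior potential is $\frac34\Psi(1)$, where
\[
\Psi(s):=\int_{K(s)}^\infty\frac{s-R(t)}{\sqrt{P(t)}}\,dt .
\]
For $m=0$ we have $\nu=\frac12$, $\G=\|\z\|^{-1}$ and $\Sc(t)=\frac12\int_t^\infty P^{-1/2}$. Hence $\Psi'(s)=2\sqrt s\,g(s;\z)$ and $\Psi(0+)=0$. So the Laplace series of the potential, with terms of equal degree grouped together, is $\sum_r\frac3{2r+3}T_r(\z)$. Theorem~\ref{N:t1} and Abel's test now give the following result.

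\begin{theorem}
At a point $\z$ outside a homogeneous triaxial ellipsoid, the Laplace series of its Newtonian potential converges to the potential if $\rho(\z)\ge1$ and diverges if $\rho(\z)<1$.
\end{theorem}

On the middle axis, for instance, the condition is $z_1^2\ge\max(b_0^2-b_1^2,\,b_1^2-b_2^2)$, whereas \eqref{1:old} requires $z_1^2>b_0^2-b_2^2$.

\end{document}
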